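\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of low regularity wellposedness for the\\
Zakharov--Kuznetsov equation on $\R\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao-Labora proved that the Zakharov--Kuznetsov equation is locally wellposed in
$H^s(\R\times\T)$ for $s>3/4$, and for $s>1/2$ under a low-frequency condition.
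We give a short elementary proof of both statements, which also reaches the
endpoint $s=3/4$. We apply Cauchy--Schwarz once, fixing the interacting
frequency of intermediate size, and estimate the resulting integral with two
algebraic identities. We also show that his random data theorem follows from a
deterministic one, and extend its range from $s>-1/26$ to $s>-1/8$.
\end{abstract}

\section{Introduction}

\subsection{Historical background}

We study the Cauchy problem
\begin{equation}\label{eq:ZK}
u_t+\p_x\Delta u=\tfrac12\p_x(u^2),\qquad u|_{t=0}=u_0,\qquad (x,y)\in\R\times\T .
\end{equation}
At the frequency $k=(\xi,n)\in\R\times\Z$, the linear flow $S(t)$ multiplies by
$e^{it\phi(k)}$, where $\phi(k)=\xi(\xi^2+n^2)$.

The equation describes ion-acoustic waves in a magnetized plasma \cite{ZK}. On
$\R^2$ it is locally wellposed in $H^s$ for $s>-1/4$, by Kinoshita \cite{Kin}.
On the cylinder, local wellposedness was obtained for $s>3/2$ by Linares, Pastor
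and Saut \cite{LPS}, for $s\ge1$ by Molinet and Pilod \cite{MP}, and for
$s>9/10$ by Osawa \cite{Osa}. Cao-Labora \cite{CL} then reached $s>3/4$, and
$s>1/2$ in a space with a singular weight at $\xi=0$. He showed that the
underlying bilinear estimates fail below these exponents, and left the endpoints
open.

More recently, Nowicki-Koth \cite{NK1} proved an $L^4$ Strichartz estimate with
an arbitrarily small loss, which Ba\c{s}ako\u{g}lu, Hu, Wang and Y{\i}lmaz
\cite{BHWY} removed. In \cite{NK2}, Nowicki-Koth used Strichartz-type estimates
to prove global wellposedness for $s>11/13$. That paper includes a version of
the local theory for $3/4<s<1$ adapted to the $I$-method.

Our purpose is to give a direct proof of the theorems of \cite{CL}. The only
results we quote are the standard linear estimates \eqref{eq:linear}.

\subsection{Deterministic result}

Let $dk$ be the product of Lebesgue and counting measure, and put
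\[
\sigma=\tau-\phi(k),\qquad \mu(k)=|\xi|/\jb{\xi},\qquad \jb{\cdot}=(1+|\cdot|^2)^{1/2}.
\]
An even weight $W(k)>0$ defines a norm for data and a Bourgain norm \cite{Bou93}
for solutions:
\begin{equation}\label{eq:norms}
\|u_0\|_{H_W}^2=\int W|\hat u_0|^2\,dk,\qquad
\|u\|_{X_W^b}^2=\iint W\jb{\sigma}^{2b}|\hat u|^2\,dk\,d\tau .
\end{equation}
For $W=\jb{k}^{2s}$ these spaces are called $H^s$ and $X^{s,b}$. For
$W=\jb{k}^{2s}/\mu$ they are called $\widetilde H^s$ and $Y^{s,b}$. A subscript
$T$ denotes the space of restrictions to $[0,T]$, with the quotient norm.

\begin{theorem}\label{th:X}
Let $s\ge3/4$. There is $b>1/2$ such that, for every $u_0\in H^s$, problem
\eqref{eq:ZK} has a unique solution $u\in X^{s,b}_T\subset C([0,T];H^s)$, where
$T>0$ depends only on $s$ and on a bound for the norm of $u_0$. The map
$u_0\mapsto u$ is Lipschitz on balls of $H^s$.
\end{theorem}

\begin{theorem}\label{th:Y}
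For $s>1/2$, the same holds with $\widetilde H^s$ and $Y^{s,b}_T$ in place of
$H^s$ and $X^{s,b}_T$.
\end{theorem}

These are the main theorems of \cite{CL}, together with the case $s=3/4$, which
to our knowledge is new. Throughout the paper,
\[
b=\tfrac12+\delta,\qquad \theta=1-4\delta,\qquad
0<\delta<\min\{\tfrac1{24},\tfrac{2s-1}{12}\},
\]
so that $b-1+\delta=-\theta/2$. The two theorems follow from the estimates
\begin{equation}\label{eq:bil}
\begin{aligned}
\|\p_x(uv)\|_{X^{s,-\theta/2}}&\les\|u\|_{X^{s,b}}\|v\|_{X^{s,b}} &&(s\ge3/4),\\
\|\p_x(uv)\|_{Y^{s,-\theta/2}}&\les\|u\|_{Y^{s,b}}\|v\|_{Y^{s,b}} &&(s>1/2).
\end{aligned}
\end{equation}
For completeness we include the converse from \cite{CL}. We do not decide the
case $s=1/2$ of the second estimate.

\begin{theorem}\label{th:fail}
Whatever the exponents of $\jb\sigma$, the first estimate in \eqref{eq:bil} is
false for $s<3/4$, and the second is false for $s<1/2$.
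\end{theorem}

\subsubsection*{Outline of the obstructions and the proof}

Identify a frequency $k$ with $w=\sqrt3\,\xi+in\in\mathbb C$, so that
$\p_\xi\phi=|w|^2$. For three frequencies with sum zero, the $\xi$-derivatives
of the resonance function are the differences $|w_i|^2-|w_j|^2$. They all vanish
when $w_1,w_2,w_3$ form an equilateral triangle. This obstruction was analyzed
in \cite{CL}, from which we also take the identity \eqref{eq:id} below. The
proof there decomposes the functions in frequency and modulation, runs a
stopping-time argument on the distance to the resonant triangles, and covers
each scale by almost orthogonal boxes. It proves bilinear estimates on the
boxes, and treats a remaining bad set by two further decompositions.

We avoid these steps by the choice of the frequency that is fixed in
Cauchy--Schwarz. Suppose that $|w_1|\le|w_2|\le|w_3|$, and fix the \emph{middle}
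frequency $w_2$. Then $w_1$ ranges over the crescent
\[
|w_1|\le|w_2|\le|w_1+w_2|,
\]
whose two tips are the equilateral configurations. The available derivative is
$|w_3|^2-|w_1|^2$, the largest of the three, and it grows linearly with the
distance to the tips. The sum over the discrete frequency is therefore a
harmonic sum. Only a bounded number of lines pass near the tips, and on them
\eqref{eq:id} bounds the weight $\mu$ pointwise.

\subsection{Probabilistic result}

The random data theorem of \cite{CL} is a consequence of the following
statement, in which nothing is random.

\begin{theorem}\label{th:rough}
Let $\alpha>7/8$. There are $s,b>1/2$ with the following property. If
$|\hat u_0(k)|\le K\jb{k}^{-\alpha}$, then for some $T=T(K,\alpha)>0$ problem
\eqref{eq:ZK} has a solution $u=S(t)u_0+v$ with $v\in Y^{s,b}_T$.
\end{theorem}

The remainder $v$ is unique in a space $Z^{s,b}_T\subset Y^{s,b}_T$. This space
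and the meaning of the nonlinearity are specified in Section \ref{sec:rough}.

Let $\chi_0\ge0$ be a smooth even function supported in $[-1,1]$ whose integer
translates add up to $1$. For $m\in\Z^2$, let $P_m$ be the multiplier with
symbol $\chi_0(\xi-m_1)\mathbf 1_{n=m_2}$. In \cite{CL}, $f$ is called
\emph{generic in $H^{s'-}$} if $\|\widehat{P_mf}\|_{L^\infty}\les\jb{m}^{-1-s'}$,
and the next result is stated for $s'>-1/26$.

\begin{corollary}
Let $s'>-1/8$, let $f$ be generic in $H^{s'-}$, and let $g_m$ be identically
distributed complex Gaussians. Almost surely, the conclusion of Theorem
\ref{th:rough} holds for $u_0=\operatorname{Re}\sum_m g_mP_mf$, with $s,b$
depending only on $s'$.
\end{corollary}

\begin{proof}
Choose $\varepsilon>0$ with $\alpha=1+s'-\varepsilon>7/8$. By Borel--Cantelli,
$\sup_m\jb{m}^{-\varepsilon}|g_m|$ is almost surely finite. Hence so is
$\sup_k\jb{k}^{\alpha}|\hat u_0(k)|$.
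\end{proof}

\subsubsection*{Outline of the proof and obstructions}

Following Bourgain \cite{Bou96}, we solve for $v$. As observed in \cite{CL}, one
has to keep $\hat v$ from concentrating near the lines $n=\pm\sqrt3\,\xi$, and
an auxiliary $L^\infty$ norm is used there for this purpose. We instead make the
weight $W$ singular on a neighbourhood of these lines. The neighbourhood is so
thin that Young's inequality controls the new part of the norm for the terms
containing $v$. The remaining bounds come from one measure estimate, Lemma
\ref{lem:count}, and the results of Section \ref{sec:det}.

\subsection{Organization of the paper}

Theorems \ref{th:X} and \ref{th:Y} are proved in Subsections
\ref{ss:red}--\ref{ss:res}, and Theorem \ref{th:fail} in Subsection
\ref{ss:fail}. Section \ref{sec:rough} is needed only for Theorem
\ref{th:rough}.

\subsection{Notation}

The variables $(k_j,\tau_j)$, $j=1,2,3$, always have sum zero, and
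$k_j=(\xi_j,n_j)$. A subscript $j$ on a function, as in $\mu_j$ or $\sigma_j$,
means evaluation at the $j$-th variable. We set
\[
w_j=\sqrt3\,\xi_j+in_j,\qquad h_j=|w_j|^2,\qquad
\Omega=\phi_1+\phi_2+\phi_3=-(\sigma_1+\sigma_2+\sigma_3).
\]
When $i,j,l$ are used together as indices, they are a permutation of $1,2,3$.
The symbol $\int_{(j)}$ denotes integration in $dk_i$ with $k_j$ fixed. In such
an integral, a \emph{line} is a set on which $n_i$ is also fixed. With
$\zeta=e^{2\pi i/3}$, let
\[
R=\operatorname{median}\{|w_1|,|w_2|,|w_3|\},\qquad D=\max_jh_j-\min_jh_j,\qquad
r=\min_\pm|w_1-\zeta^{\pm1}w_2| .
\]
Note that $\max_j|w_j|\le2R$. Like $R$ and $D$, the quantity $r$ is symmetric in
the three frequencies, because
$w_2-\zeta^{\pm1}w_3=\zeta^{\pm1}(w_1-\zeta^{\pm1}w_2)$. Implicit constants may
depend on $s$, $\delta$ and $\alpha$.

\section{Proof of Theorems \ref{th:X}, \ref{th:Y} and \ref{th:fail}}\label{sec:det}

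We use two facts about $\Omega$. First, on a line, $\Omega$ is a polynomial of
degree at most two in $\xi_i$, with derivative $h_i-h_l$. Changing variables on
its intervals of monotonicity gives
\begin{equation}\label{eq:cv}
\int|h_i-h_l|\,F(\Omega)\,d\xi_i\le2\int_\R F\qquad\text{for all }F\ge0 .
\end{equation}
Second, since $\phi_j=\xi_jh_j-2\xi_j^3$ and $\xi_1+\xi_2+\xi_3=0$,
\begin{equation}\label{eq:id}
6\,\xi_1\xi_2\xi_3=\xi_1(h_1-h_2)+\xi_3(h_3-h_2)-\Omega .
\end{equation}

\subsection{Reduction to integrals in the spatial frequencies}\label{ss:red}

For $0<T\le1$ we have $X^b_{W,T}\subset C([0,T];H_W)$ and
\begin{equation}\label{eq:linear}
\|S(t)u_0\|_{X^b_{W,T}}\les\|u_0\|_{H_W},\qquad
\Big\|\int_0^tS(t-t')F(t')\,dt'\Big\|_{X^b_{W,T}}\les T^\delta\|F\|_{X^{-\theta/2}_{W}};
\end{equation}
see \cite[Lemma 2.1]{GTV}. These are inequalities in the time variable for each
fixed $k$, so they hold for any weight. Given \eqref{eq:bil}, the bilinear map
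$(u,v)\mapsto\frac12\int_0^tS(t-t')\p_x(uv)\,dt'$ has norm $O(T^\delta)$ on
$X^b_{W,T}$. The contraction principle gives existence and Lipschitz dependence
when $T^\delta\|u_0\|_{H_W}$ is small. By the same bound, two solutions with the
same data agree on an interval whose length depends only on their norms.
Repeating this step gives uniqueness in all of $X^b_{W,T}$. It remains to prove
\eqref{eq:bil}.

Call a function $M(k_1,k_2,k_3)\ge0$ \emph{admissible} if, for all
$f_j=f_j(k_j,\tau_j)\ge0$,
\begin{equation}\label{eq:form}
\int\frac{M^{1/2}f_1f_2f_3}{\jb{\sigma_1}^{b}\jb{\sigma_2}^{b}\jb{\sigma_3}^{\theta/2}}
\,dk_1\,d\tau_1\,dk_2\,d\tau_2\les\|f_1\|_{L^2}\|f_2\|_{L^2}\|f_3\|_{L^2}.
\end{equation}
This property can be checked separately on finitely many regions. By duality,
\eqref{eq:bil} says that $\xi_3^2W_3/(W_1W_2)$ is admissible. For our two
weights, this function equals
\[
M_X=\frac{\xi_3^2\jb{k_3}^{2s}}{\jb{k_1}^{2s}\jb{k_2}^{2s}}\qquad\text{and}\qquad
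M_Y=\mu_1\mu_2\mu_3\,\frac{\jb{\xi_3}^2\jb{k_3}^{2s}}{\jb{k_1}^{2s}\jb{k_2}^{2s}} .
\]
The next lemma is the Cauchy--Schwarz argument of Kenig, Ponce and Vega
\cite{KPV}; see \cite{Tao,COS} for general versions. It uses the elementary
inequality
\begin{equation}\label{eq:conv}
\int_\R\jb{t}^{-\beta}\jb{t-a}^{-\gamma}\,dt\les\jb{a}^{-\gamma}
\qquad(\beta>1,\ 0\le\gamma\le\beta),
\end{equation}
which follows by splitting the integral at $|t-a|=|a|/2$.

\begin{lemma}\label{lem:CS}
Each of the following conditions implies that $M$ is admissible:
\[
\mathrm{(A)}\quad\sup_{k_3,\lambda}\int_{(3)}\frac{M}{\jb{\Omega-\lambda}^{2b}}<\infty;
\qquad\qquad
\mathrm{(B)}\quad\sup_{k_j}\int_{(j)}\frac{M}{\jb{\Omega}^{\theta}}<\infty
\ \text{ for some }j\in\{1,2,3\}.
\]
\end{lemma}

\begin{proof}
Apply Cauchy--Schwarz in \eqref{eq:form}, separating $f_if_l$ from the other
factors. It then suffices to bound the integral of the squared kernel over
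$(k_i,\tau_i)$, uniformly in $(k_j,\tau_j)$. By \eqref{eq:conv}, this integral
is at most a constant times
\[
\int_{(3)}\frac{M}{\jb{\sigma_3}^{\theta}\jb{\Omega+\sigma_3}^{2b}}\quad\text{if }j=3,
\qquad
\int_{(j)}\frac{M}{\jb{\sigma_j}^{2b}\jb{\Omega+\sigma_j}^{\theta}}\quad\text{if }j=1,2 .
\]
Condition (A) bounds the first expression. Both denominators are
$\gtrsim\jb\Omega^\theta$, so (B) is also sufficient.
\end{proof}

\subsection{Reduction to the crescent}

The whole difficulty lies in the following estimate, proved in the next
subsection.

\begin{proposition}\label{prop:cres}
Fix $k_2$ with $R=|w_2|\ge2$, and let $\mathcal C=\{k_1:h_1\le h_2\le h_3\}$.
Then
\begin{equation}\label{eq:cres}
\int_{\mathcal C}\frac{dk_1}{\jb\Omega^{\theta}}\les R^{-1/2},\qquad
\int_{\mathcal C}\frac{\mu_1\mu_2\mu_3}{\jb\Omega^{\theta}}\,dk_1\les R^{12\delta-1}\log R .
\end{equation}
\end{proposition}

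\begin{proof}[Proof of \eqref{eq:bil}]
Let $M$ be $M_X$ or $M_Y$. Where $R\le2$, the frequencies and $M$ are bounded,
so (B) holds. We therefore assume $R>2$.

Where $h_2\ge2h_1$ we argue as in \cite{MP}, in the form given in
\cite[Proposition 3.1]{NK1}. Here $\jb{k_3}^2\les\jb{k_2}^2\les h_2-h_1$, so
$M\les(h_2-h_1)\jb{n_1}^{-2s}$. By \eqref{eq:cv}, the integral in (A) is
$\les\sum_{n_1}\jb{n_1}^{-2s}<\infty$. The region $h_1\ge2h_2$ is symmetric.

In the remaining region $|w_1|\approx|w_2|\approx R$, so
\[
M_X\les R^{2-2s},\qquad M_Y\les R^{2-2s}\mu_1\mu_2\mu_3 .
\]
Split according to the order of $h_1,h_2,h_3$, and check (B) with $j$ the index
of the middle one. The two majorants and $\Omega$ are symmetric in the
frequencies, so Proposition \ref{prop:cres} applies after relabelling. It bounds
the integral in (B) by $R^{3/2-2s}$ for $M_X$, and by $R^{1-2s+12\delta}\log R$
for $M_Y$. The first quantity is bounded when $s\ge3/4$. The second is bounded
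because $12\delta<2s-1$.
\end{proof}

\subsection{Analysis of the resonant set}\label{ss:res}

\begin{proof}[Proof of Proposition \ref{prop:cres}]
On $\mathcal C$ we have $D=h_3-h_1$ and $|\Omega|\les R^3$. Hence \eqref{eq:cv}
gives, on each line,
\begin{equation}\label{eq:line}
\int\mathbf 1_{\mathcal C}\,D\,\jb\Omega^{-\theta}\,d\xi_1\les R^{3(1-\theta)}=R^{12\delta}.
\end{equation}
To bound $D$ from below, put $p=w_1/w_2$. Then $|p|\le1$ and
\[
(p-\zeta)(p-\bar\zeta)=p\,(1+p+\bar p)+(1-|p|^2)=\frac{p\,(h_3-h_1)+(h_2-h_1)}{R^2}.
\]
The right side has modulus at most $2D/R^2$. On the left, the smaller factor has
modulus $r/R$, and the larger has modulus at least
$|\zeta-\bar\zeta|/2=\sqrt3/2$. Therefore
\begin{equation}\label{eq:tip}
Rr\le3D .
\end{equation}

\emph{Away from the tips: $r\ge1$.} Let
$n_\pm=\operatorname{Im}(\zeta^{\pm1}w_2)$. By \eqref{eq:tip} we have
$D\gtrsim R\min_\pm\jb{n_1-n_\pm}$. By \eqref{eq:line}, the contribution of this
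region to either integral in \eqref{eq:cres} is
\[
\les\sum_\pm\sum_{|n_1|\le R}\frac{R^{12\delta}}{R\,\jb{n_1-n_\pm}}
\les R^{12\delta-1}\log R\les R^{-1/2}.
\]
The remaining region $\{r<1\}$ has measure $O(1)$ and meets at most four lines.

\emph{Near the tips, first integral.} Fix a line, and let $L\ge1$ and
$\varepsilon>0$. The points with $r\le\varepsilon$ have total length
$O(\varepsilon)$. By \eqref{eq:cv} and \eqref{eq:tip}, the points of $\mathcal C$
with $r>\varepsilon$ and $|\Omega|\le L$ have total length
$O(L/(R\varepsilon))$. Taking $\varepsilon=(L/R)^{1/2}$, we see that
$\mathcal C\cap\{|\Omega|\le L\}$ has length $O((L/R)^{1/2})$ on the line. Since
$\theta>1/2$, the contribution is
\[
\les\sum_{L=1,2,4,\dots}L^{-\theta}(L/R)^{1/2}\les R^{-1/2}.
\]

\emph{Near the tips, second integral.} The points $w_j$ lie within distance $1$
of $w_2,\zeta w_2,\bar\zeta w_2$, in some order. One of these three numbers has
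real part of modulus at least $\sqrt3R/2$, so $\max_j|\xi_j|\gtrsim R$. As the
$\xi_j$ have sum zero, two of them have modulus $\gtrsim R$. Thus \eqref{eq:id}
yields
\[
\mu_1\mu_2\mu_3\le\min_j|\xi_j|\les\frac{|\xi_1\xi_2\xi_3|}{R^2}
\les\frac DR+\frac{|\Omega|}{R^2}.
\]
The first term contributes $O(R^{12\delta-1})$ by \eqref{eq:line}. The second
contributes $O(R^{12\delta-2})$, since
$|\Omega|\jb\Omega^{-\theta}\les R^{12\delta}$ and the region has measure $O(1)$.
\end{proof}

This completes the proof of Theorems \ref{th:X} and \ref{th:Y}.

\subsection{Proof of Theorem \ref{th:fail}}\label{ss:fail}

We use the examples of \cite{CL}. For a large integer $N$, let $k_1=(\nu,2N)$,
$k_2=(\eta-N,-N)$ and $k_3=(N-\nu-\eta,-N)$. Then
\[
\Omega=3\nu\big(N(\nu+2\eta)-\eta(\nu+\eta)\big).
\]
For $M_X$, take $\ell=N^{-1/2}$ and $\nu,\eta\in[0,\ell]$. For $M_Y$, take
$\ell=N^{-1}$ and $\nu-2,\ \eta+1\in[0,\ell]$. In both cases $|\Omega|\les1$ and
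$M\approx N^{2-2s}$. Let $f_j$ be the indicator function of the set where $k_j$
lies in the resulting segment and $|\sigma_j|\le C$, with $C$ a large constant.
Whatever the exponents of the $\jb{\sigma_j}$, inequality \eqref{eq:form} gives
$N^{1-s}\ell^2\les\ell^{3/2}$. Letting $N\to\infty$, we get $s\ge3/4$ in the
first case and $s\ge1/2$ in the second. \qed

\section{Proof of Theorem \ref{th:rough}}\label{sec:rough}

We may assume $7/8<\alpha<1$. Fix $s$ with $1/2<s<\alpha-3/8$, and set
$\kappa=2\alpha-2s-3/4\in(0,1/4)$. We take $\delta$ small compared with
$\kappa$. Define
\[
q(k)=n^2-3\xi^2,\qquad E=\{k:n\ne0,\ |n^3q|\le\tfrac12\},\qquad
\rho=\begin{cases}|n^3q|^{-1/8}&\text{on }E,\\ 1&\text{elsewhere.}\end{cases}
\]
On $E$ we have $|\xi|\approx|n|$. Using $q$ as the variable of integration, we
get
\begin{equation}\label{eq:thin}
\int(\mathbf 1_E\,\rho)(\xi,n)\,d\xi\les n^{-4}\qquad(n\neq0).
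\end{equation}
Let $Z^{s,b}$ be the space \eqref{eq:norms} with $W=\jb k^{2s}\rho/\mu$. It
embeds in $Y^{s,b}$, and the two norms agree on functions with frequencies
outside $E$. Let $\Pi$ be the Fourier projection onto $E$. Finally, let
$z=\chi(t)S(t)u_0$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[0,1]$. All we
use about $z$ is the bound
\begin{equation}\label{eq:z}
|\hat z(k,\tau)|\les K\jb k^{-\alpha}\jb\sigma^{-2}.
\end{equation}

\begin{proposition}\label{prop:zz}
We have $\|\p_x(z^2)\|_{Z^{s,-\theta/2}}\les K^2$.
\end{proposition}

\begin{proposition}\label{prop:zv}
We have $\|\p_x(zv)\|_{Y^{s,-\theta/2}}\les K\|v\|_{Z^{s,b}}$.
\end{proposition}

\begin{proposition}\label{prop:E}
We have $\|\Pi\p_x(zv)\|_{Z^{s,0}}\les K\|v\|_{X^{s,b}}$ and
$\|\Pi\p_x(v'v)\|_{Z^{s,0}}\les\|v'\|_{X^{s,b}}\|v\|_{X^{s,b}}$.
\end{proposition}

Products are defined by convolution of Fourier transforms. The proofs use only
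absolute values, so these convolutions converge absolutely almost everywhere. By
dominated convergence, $\p_x((z+v)^2)$ is the limit in $Z^{s,-\theta/2}$ of the
same expression with $u_0$ truncated in frequency.

Let $\Phi(v)=\frac12\int_0^tS(t-t')\p_x((z+v)^2)\,dt'$. The three propositions,
together with \eqref{eq:bil} and \eqref{eq:linear}, give in the norm of
$Z^{s,b}_T$
\[
\|\Phi(v)\|\les T^\delta(K+\|v\|)^2,\qquad
\|\Phi(v)-\Phi(v')\|\les T^\delta(K+\|v\|+\|v'\|)\,\|v-v'\| .
\]
As in Subsection \ref{ss:red}, $\Phi$ has a unique fixed point for small $T$,
which proves Theorem \ref{th:rough}. In proving the propositions we take $K=1$.

\subsection{Measure estimates}

For dyadic numbers $N_0,\dots,N_3\ge1$, consider the frequencies with
$\jb r\in[N_0,2N_0)$ and $\jb{k_j}\in[N_j,2N_j)$. Divide this set in two,
according to which of $|h_1-h_2|$ and $|h_1-h_3|$ is larger, and call each part
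a \emph{block}. Let $N=\max\{N_1,N_2,N_3\}$, so that $N_0\les N$. We write
$N_i\ll N$ if $N_i\le N/100$, and $a\lea a'$ if $a\les N^{C\delta}a'$ with $C$
absolute. There are $O(\log^3(2N))$ blocks for each $N$. It is therefore enough
to bound the contribution of each block by $\lea N^{-\kappa/2}$.

For a block $B$, put
\[
A_j(k_j)=\sup_\lambda\int_{(j)}\mathbf 1_B\,\jb{\Omega-\lambda}^{-\theta}.
\]
Part (b) below is a count in the manner of Takaoka and Tzvetkov \cite{TT}. A
closely related bound for this equation is \cite[Lemma 3.8]{NK1}.

\begin{lemma}\label{lem:count}
The following bounds hold.
\begin{itemize}
\item[(a)] If $N_i\ll N$, then $A_j\lea N_i/N^2$. If $|h_i-h_l|\gtrsim NN_0$ on
$B$, then $A_j\lea1/N$.
\item[(b)] $A_j\lea\min\{N_0^2,\ N_0|\xi_j|^{-1/2},\ |\xi_j|^{-1/2}+|q_j|^{-1/2}\}$.
\item[(c)] $\mu_jA_j\lea N^{3/4}\rho_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $k_j=(\xi,n)$. Since $|\Omega|\les N^3$, in (a) and (b) it suffices to bound
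the measure of the set of $k_i$ in the block with $|\Omega-\lambda|\le1$,
uniformly in $\lambda$. The point $w_i$ lies within $2N_0$ of one of
$\zeta^{\pm1}w_j$. So this set has measure $O(N_0^2)$ and meets
$O(\min\{N_0,N_i\})$ lines. Part (a) now follows from \eqref{eq:cv}, because
$N_i\ll N$ implies $|h_i-h_l|\gtrsim N^2$.

For (b), write $k_i=-k_j/2+(x,y)$. Then
$\Omega=\frac34\phi_j-(3\xi x^2+2nxy+\xi y^2)$, and $|\Omega-\lambda|\le1$
becomes
\[
|(3\xi x+ny)^2-q_jy^2-c|\le3|\xi|,
\]
with $c$ independent of $x,y$. The set $\{t:|t^2-a|\le\varepsilon\}$ has length
$\les\varepsilon(\varepsilon+|a|)^{-1/2}$. Hence, for fixed $y$, the variable $x$
lies in a set of length
\[
\les(|\xi|+|q_jy^2+c|)^{-1/2}\le\big(|\xi|+|q_j|(|y|-y_0)^2\big)^{-1/2},
\qquad y_0=|c/q_j|^{1/2}.
\]
We sum over $O(N_0)$ values $y\in\frac12\Z$. Bounding every term by
$|\xi|^{-1/2}$ gives the second bound in (b). For the third, use this only when
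$||y|-y_0|\le1$; the other terms add up to $O(|q_j|^{-1/2}\log(2N))$.

For (c), if $n=0$ or $|q_j|\ge1/2$, the third bound in (b) gives
$\mu_jA_j\lea1$. Otherwise $|\xi|\approx|n|\ge1$, and (b) gives
\[
A_j\lea\big(N|n|^{-1/2}\big)^{3/4}\big(|q_j|^{-1/2}\big)^{1/4}
=N^{3/4}|n^3q_j|^{-1/8}\les N^{3/4}\rho_j . \qedhere
\]
\end{proof}

We will also need the bound
\begin{equation}\label{eq:total}
\int_B\jb\Omega^{-\theta}\,dk_1\,dk_2\lea N .
\end{equation}
Where all $|\xi_j|\ge1$ we have $\mu_1\mu_2\mu_3\approx1$, and we integrate the
second estimate in \eqref{eq:cres} over the middle frequency; the region $R\le2$
contributes $O(1)$. Where $|\xi_j|\le1$ for some $j$, we integrate $A_j$ over
$k_j$. By Lemma \ref{lem:count}(b), $\int_{-1}^1A_j\,d\xi_j\lea1$ for each of the
$O(N)$ values of $n_j$. For $n_j=0$ this uses $A_j\lea\min\{N^2,|\xi_j|^{-1}\}$.

\subsection{Proof of Proposition \ref{prop:zz}}

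By \eqref{eq:z} and \eqref{eq:conv}, the contribution of $B$ to
$|\widehat{z^2}(-k_3,-\tau_3)|$ is
$\les(N_1N_2)^{-\alpha}\int_{(3)}\mathbf 1_B\jb{\Omega+\sigma_3}^{-2}$. We square
this, bound one copy of the integral by $A_3$, and integrate the other against
$\jb{\sigma_3}^{-\theta}d\sigma_3$ using \eqref{eq:conv}. The squared norm of
the contribution of $B$ is then $\les N^{2s}(N_1N_2)^{-2\alpha}Q$, where
\[
Q=\int\rho_3\jb{\xi_3}|\xi_3|\,A_3J\,dk_3,\qquad
J=\int_{(3)}\mathbf 1_B\jb\Omega^{-\theta}\le A_3 .
\]
By symmetry we may assume $N_2\le N_1$, so $N_1\approx N$. We claim that
$Q\lea N_2^2N^{1/2}$. This suffices, since it bounds the squared norm by
$\lea N^{2s+5/2-4\alpha}\le N^{-\kappa}$.

If $N_2\ll N$, then $A_3\lea N_2/N^2$. Since $\int_{|k|\les N}\rho\,dk\les N^2$
by \eqref{eq:thin}, we get $Q\lea N_2^2$. If $N_2\approx N$, we apply Lemma
\ref{lem:count}(b) on three regions of $k_3$.
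\begin{itemize}
\item On $E$ we use $|\xi_3|A_3^2\lea N^2$. By \eqref{eq:thin}, the contribution
to $Q$ is $\lea N^2$.
\item Outside $E$, where $|q_3|\le|\xi_3|$, we use
$A_3^2\lea\min\{N^4,|q_3|^{-1}\}$. Since $6|\xi_3|\,d\xi_3=|dq_3|$, each of the
$O(N)$ values of $n_3$ contributes $\lea N$.
\item Outside $E$, where $|q_3|>|\xi_3|$, we use $A_3\lea|\xi_3|^{-1/2}$. By
\eqref{eq:total}, the contribution is $\lea N^{3/2}\int J\,dk_3\lea N^{5/2}$.
\end{itemize}
This proves the claim. \qed

\subsection{Proof of Proposition \ref{prop:zv}}

By duality and \eqref{eq:z}, we have to estimate
\[
I=\int\frac{\mathbf 1_BM^{1/2}f_2f_3}{\jb{\sigma_1}^{2}\jb{\sigma_2}^{b}\jb{\sigma_3}^{\theta/2}},
\qquad
M=\frac{\jb{\xi_3}|\xi_3|\,N_3^{2s}}{N_1^{2\alpha}N_2^{2s}}\,\frac{\mu_2}{\rho_2},
\]
with the same measure as in \eqref{eq:form}. Let
$\Theta=\operatorname{ess\,sup}_BMA_2A_3$. By Cauchy--Schwarz, \eqref{eq:conv}
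and the definition of $A_j$,
\[
I^2\le\Theta\int\frac{\mathbf 1_Bf_2^2}{A_2\jb{\sigma_1}^2\jb{\sigma_3}^{\theta}}
\int\frac{\mathbf 1_Bf_3^2}{A_3\jb{\sigma_1}^2\jb{\sigma_2}^{2b}}
\les\Theta\,\|f_2\|_{L^2}^2\|f_3\|_{L^2}^2 .
\]
It remains to show that $\Theta\lea N^{-\kappa}$. Inequality \eqref{eq:tip} is
symmetric, and its proof did not use $R\ge2$, so it holds for all frequencies.
If $N_0>1$, it shows that the larger of $|h_1-h_2|$ and $|h_1-h_3|$ is at least
$D/2\gtrsim NN_0$. The following cases therefore cover all blocks. The letters
refer to Lemma \ref{lem:count}.

\emph{Case 1: $N_1\ll N$.} Here $M\les N^2N_1^{-2\alpha}$, and
$A_2,A_3\lea N_1/N^2$ by (a). Hence $\Theta\lea N^{-2\alpha}$.

\emph{Case 2: $N_1\approx N$, and either $N_2\ll N$ or $|h_1-h_2|\gtrsim NN_0$.}
By (a), $A_3\lea N_2/N^2$. Using (c) for $A_2$, we get
\[
\Theta\lea N^{2+2s-2\alpha}N_2^{-2s}\cdot N^{3/4}\cdot N_2N^{-2}\le N^{-\kappa}.
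\]

\emph{Case 3: $N_1\approx N_2\approx N$, and either $N_0=1$ or
$|h_1-h_3|\gtrsim NN_0$.} We have $A_2\lea1/N_0$, by (b) or (a) respectively.
Also $A_3\lea N_0|\xi_3|^{-1/2}$ by (b). Hence
$\Theta\lea N^{3/2-2\alpha}\le N^{-1/4}$. \qed

\subsection{Proof of Proposition \ref{prop:E}}

Let $u$ be $z$ or $v'$, and set $U(k)=\|\hat u(k,\cdot)\|_{L^1_\tau}$ and
$V(k)=\|\hat v(k,\cdot)\|_{L^2_\tau}$. Young's inequality in $\tau$ gives
$\|\widehat{uv}(k,\cdot)\|_{L^2_\tau}\les(U*V)(k)$. Since
$\jb k\les\jb{k'}\jb{k-k'}$ and $s>1/2$, Cauchy--Schwarz gives
\[
\jb k^{1/4}(U*V)(k)^2\les G\,\|v\|_{X^{s,b}}^2,\qquad
G=\sup_k\int\frac{\jb{k'}^{1/4}U(k')^2}{\jb{k-k'}^{3/4}}\,dk' .
\]
For $u=v'$ we have $G\les\|v'\|^2_{X^{s,b}}$, because $b>1/2$. For $u=z$ the
integrand is $\les\jb{k'}^{-2\alpha-1/2}+\jb{k-k'}^{-2\alpha-1/2}$, so
$G\les1$. By \eqref{eq:thin},
\[
\|\Pi\p_x(uv)\|_{Z^{s,0}}^2\les G\,\|v\|_{X^{s,b}}^2\sum_{n\ne0}|n|^{2s+2}\,|n|^{-1/4}\,n^{-4}.
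\]
The series converges because $s<5/8$. \qed

\end{document}
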